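\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Q}{\mathbb{Q}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Op}{O_{\mathbf{P}}}
\newcommand{\op}{o_{\mathbf{P}}}
\newcommand{\wto}{\rightsquigarrow}

\begin{document}

\title{\textsc{A short proof of bootstrap consistency for the change-point in stochastic design regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seijo and Sen showed that the law of the least squares estimator of a jump in a regression function is estimated consistently by a smoothed bootstrap, almost surely, and by the $m$ out of $n$ bootstrap, in probability. We give a short, elementary proof of both statements, with two moments of the error in place of three. A deterministic inequality yields the rate of convergence in one step, and the limit law is read off from the observations nearest to the jump. No Skorohod space, entropy bound or argmax theorem is needed. The failure of the pairs and residual bootstraps follows as a by-product. The argument applies to general triangular arrays. For these we correct one of the original sufficient conditions, and we show by an example that a correction is necessary.
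\end{abstract}

\section{Introduction}\label{intro}
A response whose mean switches between two levels when a covariate crosses an unknown point is described by the model
\begin{equation}\label{model}
Y=\alpha_0\ind{Z\le\zeta_0}+\beta_0\ind{Z>\zeta_0}+\epsilon ,
\end{equation}
where $\alpha_0\ne\beta_0$ and the centered error $\epsilon$ is independent of $Z$. Least squares locates $\zeta_0$ to within order $1/n$. The limit law involves the whole distribution of $\epsilon$ and the density of $Z$, so it is natural to seek confidence intervals by resampling.

\citet{ss}, cited below as SS, proved that a smoothed bootstrap is strongly consistent in this problem and that the $m$ out of $n$ bootstrap is weakly consistent. They deduce both results from a limit theorem for triangular arrays. Its proof establishes consistency and then a rate by empirical process methods. It continues with tightness and convergence of the localized criterion in a three-parameter Skorohod space, and ends with a continuous mapping theorem for the smallest argmax, which requires the convergence of an auxiliary jump process.

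Passing through a limit of the criterion process is the usual way to treat random designs; see \citet{chan}, \citet[Section 14.5.1]{kos}, \citet{lbm} and \citet{ghh}, and \citet{xsy} for the bootstrap in a Cox model. The argmax theorems that it calls for are developed in \citet{fer}, \citet{ss2} and \citet{fr}. Our argument is closer to the work on a change of mean in a sequence. There the limit is the maximizer of a two-sided random walk \citep{hin}, rates come from the inequality of \citet{hr}, as in \citet{bai}, and the bootstrap was studied by \citet{ahv}. \citet{bru} obtains risk bounds in a random design by indexing the estimator by the ordered design points. We borrow these ideas, along with the basic inequality of least squares \citep{vdg} and the standard devices of symmetrization and dyadic blocking \citep{vw}. The inconsistency of the pairs bootstrap, for which SS gave strong evidence, was established by \citet{yu}.

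The proof given here has three steps. First, the Cauchy--Schwarz inequality bounds the number of observations that the estimator puts on the wrong side of the jump, essentially by a multiple of the sum of their own errors. Second, a sum of many centered errors is small compared with the number of its terms, so only $\Op(1)$ observations are misplaced. This gives the rate with no preliminary proof of consistency. Third, we follow the \emph{rank} of the estimator among the design points. The limiting criterion has an interval of maximizers as a function of location, but only one as a function of rank, and so the portmanteau theorem identifies the limit.

This proves the two consistency results of SS, their Propositions 5.2 and 5.3, jointly for all three parameters and without their third moment assumption (Theorems \ref{smooth} and \ref{moon}). It also gives their results on the absence of weak limits, Lemmas 4.5 and 4.8 (Proposition \ref{fail}). Their statement for general arrays, Proposition 3.3, is false as written (Proposition \ref{counter}), and we prove it with their condition (V) replaced (Theorem \ref{main}). All references to SS are to the arXiv version of January 2011.

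Section \ref{problem} sets out the model and the resampling schemes. Section \ref{uniform} contains the limit theorem for arrays, which is applied to the inconsistent schemes in Section \ref{incons} and to the consistent ones in Section \ref{cons}. Section \ref{general} compares our conditions with those of SS. Proofs that are not given in the text are in the Appendix.

\section{The problem and the bootstrap schemes}\label{problem}
For $\theta=(\alpha,\beta,\zeta)\in\Theta:=\mathbb{R}^2\times[a,b]$ let $g_\theta(z):=\alpha\ind{z\le\zeta}+\beta\ind{z>\zeta}$. The data $(Y_i,Z_i)$, $1\le i\le n$, are i.i.d.\ from a law $\mathbb{P}$ satisfying (\ref{model}), and $\Pn$ is their empirical measure. The error has a continuous distribution $G$ with mean $0$ and variance $\sigma^2\in(0,\infty)$. The covariate has a continuous distribution $F$ with $F(a)>0$ and $F(b)<1$. We assume that $a<\zeta_0<b$ and that, near $\zeta_0$, $F$ has a density $f$ which is positive and continuous at $\zeta_0$. Put
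\[ d:=\beta_0-\alpha_0,\qquad p:=F(\zeta_0),\qquad \lambda:=f(\zeta_0). \]

\noindent\textbf{Remark:} That $\zeta_0$ is an interior point and that $f$ is continuous there are used tacitly in SS. Their limit law is not the right one if $\zeta_0$ is an endpoint or if $f$ jumps at $\zeta_0$.
\medskip

We write $\mu(\psi)$ for $\int\psi\,d\mu$, $\ind{I}$ for $\ind{Z\in I}$, $\wto$ for weak convergence, and $I(\zeta,z):=(\zeta\wedge z,\zeta\vee z]$. There are $\rho_0,L_0>0$ such that
\begin{equation}\label{linear}
\rho_0|z-\zeta|\le F(I(\zeta,z))\le L_0|z-\zeta|\qquad\text{for all $z\in[a,b]$ and all $\zeta$ close to $\zeta_0$}.
\end{equation}
For small $|z-\zeta|$ this holds because $\lambda/2\le f\le2\lambda$ near $\zeta_0$. For the remaining $z$, both $F(I(\zeta,z))$ and $|z-\zeta|$ are bounded away from $0$ and $\infty$.

The \emph{least squares estimator} $\hat\theta_n=(\hat\alpha_n,\hat\beta_n,\hat\zeta_n)$ minimizes $\sum_i(Y_i-g_\theta(Z_i))^2$ over $\Theta$, with ties resolved in favor of the smallest $\zeta$. Thus $\hat\zeta_n$ is either $a$ or a design point, and $\hat\alpha_n,\hat\beta_n$ are the average responses on its two sides (an empty average is taken to be $0$). In particular, the residuals $\hat\epsilon_i:=Y_i-g_{\hat\theta_n}(Z_i)$ satisfy
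\begin{equation}\label{normal}
\Pn(\hat\epsilon\ind{Z\le\hat\zeta_n})=\Pn(\hat\epsilon\ind{Z>\hat\zeta_n})=0 ,
\end{equation}
so their empirical distribution $G_n$ is already centered.

To describe the limit, let $\cdots<T_{-1}<T_0<0<T_1<\cdots$ be the points of a Poisson process of rate $\lambda$ on $\mathbb{R}$. Let $(u_k)_{k\in\mathbb{Z}}$ be i.i.d.\ from $G$, and let $\mathbf{Z}_1\sim N(0,\sigma^2p)$ and $\mathbf{Z}_2\sim N(0,\sigma^2(1-p))$. All of these are independent. Define a two-sided random walk by $W_0=0$ and
\begin{equation}\label{walk}
W_k-W_{k-1}=\begin{cases}-2du_k-d^2,&k\ge1,\\ -2du_k+d^2,&k\le0.\end{cases}
\end{equation}
By the strong law, $W_k\to-\infty$ as $|k|\to\infty$. Since $G$ is continuous, the $W_k$ are almost surely distinct. Hence the walk has a unique maximizer $\kappa$, and we set
\[ \phi:=\big(\mathbf{Z}_1/p,\ \mathbf{Z}_2/(1-p),\ T_\kappa\big). \]
This is the limit in SS, namely the smallest argmax of their process $E^*$, because
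\[ E^*(h)=2h_1\mathbf{Z}_1-ph_1^2+2h_2\mathbf{Z}_2-(1-p)h_2^2+W_k\qquad\text{for }T_k\le h_3<T_{k+1}. \]

\subsection{Bootstrap}
Let $\theta_n^*$ be the least squares estimator computed from a bootstrap sample $(Y_i^*,Z_i^*)$ of size $m=m_n$. Corollary \ref{lse} shows that the normalized error of $\hat\theta_n$ converges in law to $\phi$. A scheme is therefore \emph{strongly} (\emph{weakly}) \emph{consistent} if the conditional law, given the data, of
\begin{equation}\label{root}
\big(\sqrt m(\alpha_n^*-\hat\alpha_n),\ \sqrt m(\beta_n^*-\hat\beta_n),\ m(\zeta_n^*-\hat\zeta_n)\big)
\end{equation}
converges weakly to the law of $\phi$ almost surely (in probability). The four schemes of SS are as follows, with $m=n$ in the first three.
\medskip

\noindent\textbf{Scheme 1 (ECDF, or pairs, bootstrap):} Sample from $\Pn$.
\medskip

\noindent\textbf{Scheme 2 (Residual bootstrap):} Keep $Z_i^*=Z_i$, draw the $\epsilon_i^*$ independently from $G_n$, and put $Y_i^*=g_{\hat\theta_n}(Z_i^*)+\epsilon_i^*$.
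\medskip

\noindent\textbf{Scheme 3 (Smoothed bootstrap):} Proceed as in Scheme 2, but let the $Z_i^*$ be i.i.d., independently of the $\epsilon_i^*$, from an estimate $\hat F_n$ with density $\hat f_n$. It is required that, almost surely,
\begin{equation}\label{dens}
\|\hat F_n-F\|_\infty\to0\qquad\text{and}\qquad \hat f_n\to f\ \text{ uniformly on a neighborhood of }\zeta_0 .
\end{equation}

\noindent\textbf{Scheme 4 ($m$ out of $n$ bootstrap):} Sample from $\Pn$, with $m\to\infty$ and $m/n\to0$.

\section{A convergence result for triangular arrays}\label{uniform}
Let $\theta_n^*$ now denote the least squares estimator based on $m=m_n\to\infty$ independent observations from a nonrandom law $\Q$ with $\Q(Y^2)<\infty$. Let $\theta_n=(\alpha_n,\beta_n,\zeta_n)\in\Theta$ be any centering sequence, and write
\[ e:=Y-g_{\theta_n}(Z),\qquad I(z):=I(\zeta_n,z), \]
\[ h_n^*:=\big(\sqrt m(\alpha_n^*-\alpha_n),\ \sqrt m(\beta_n^*-\beta_n),\ m(\zeta_n^*-\zeta_n)\big). \]
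Under $\Q$ the variables $e$ and $Z$ may be dependent, and either may be discrete. We use four conditions.
\begin{enumerate}
\item[(C1)] $\theta_n\to\theta_0$ and $\sup_z|\Q(Z\le z)-F(z)|\to0$.
\item[(C2)] $\lim_{K\to\infty}\limsup_n\Q(e^2\ind{|e|>K})=0$, and for both $H=(-\infty,\zeta_n]$ and $H=(\zeta_n,\infty)$,
\[ \sqrt m\,\Q(e\ind{H})\to0,\qquad \Q\big((e^2-\sigma^2)\ind{H}\big)\to0 . \]
\item[(C3)] There are $\rho,L>0$ with the following property. Whenever $mr_n\to\infty$, we have for all large $n$, uniformly over $z\in[a,b]$ with $|z-\zeta_n|\ge r_n$,
\[ \frac{\Q(\ind{I(z)})}{|z-\zeta_n|}\ge\rho,\qquad \frac{\Q((1+e^2)\ind{I(z)})}{|z-\zeta_n|}\le L,\qquad \frac{\Q(e\ind{I(z)})}{|z-\zeta_n|}=o(1). \]
\item[(C4)] For each $t\ne0$, the finite measures $m\,\Q\big(e\in\cdot\,,\ Z\in I(\zeta_n+t/m)\big)$ converge weakly to $\lambda|t|G$.
\end{enumerate}

\subsection{The rate of convergence}
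The key step is the following deterministic lemma, proved in Section \ref{pf-basic}.

\begin{lemma}\label{basic}
Let $\theta^*$ be the least squares estimator for $m$ points $(Y_i,Z_i)$. Suppose that each of $(-\infty,a]$ and $(b,\infty)$ contains at least $cm$ of the $Z_i$, where $c>0$. Take any $\theta\in\Theta$ with $\alpha\ne\beta$, and put $e_i:=Y_i-g_\theta(Z_i)$ and
\[ S_L:=\sum_{Z_i\le\zeta}e_i,\quad S_R:=\sum_{Z_i>\zeta}e_i,\quad S(z):=\sum_{Z_i\in I(\zeta,z)}e_i,\quad N(z):=\#\{i:Z_i\in I(\zeta,z)\}. \]
Then, with $C:=5/(c|\beta-\alpha|)$ and $\ell:=\#\{i:Z_i\le\zeta^*\}$,
\begin{enumerate}[(i)]
\item $N(\zeta^*)\le C^2(S_L^2+S_R^2)/m+C|S(\zeta^*)|$;
\item $|\ell(\alpha^*-\alpha)-S_L|$ and $|(m-\ell)(\beta^*-\beta)-S_R|$ are at most $|S(\zeta^*)|+|\beta-\alpha|N(\zeta^*)$.
\end{enumerate}
\end{lemma}

To compare $S(z)$ with $N(z)$ we use an inequality of H\'ajek--R\'enyi type (see Section \ref{pf-max}).

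\begin{lemma}\label{max}
Let $(\xi_i,Z_i)$, $1\le i\le m$, be independent copies of $(\xi,Z)$. Fix $\zeta\in[a,b]$ and $r>0$, and let $A:=\{z\in[a,b]:|z-\zeta|\ge r\}$. If $\E(\xi^2\ind{I(\zeta,z)})\le L|z-\zeta|$ for all $z\in A$, then $D(z):=m^{-1}\sum_i\xi_i\ind{Z_i\in I(\zeta,z)}-\E(\xi\ind{I(\zeta,z)})$ satisfies
\[ \E\sup_{z\in A}\frac{D(z)^2}{|z-\zeta|^2}\le\frac{128L}{mr}. \]
\end{lemma}

The two lemmas combine to give the rate (Section \ref{pf-rate}). For the array, $S_L$, $S_R$, $S(z)$ and $N(z)$ are always formed with $\theta=\theta_n$.

\begin{prop}\label{rate}
Under (C1)--(C3), $m(\zeta_n^*-\zeta_n)=\Op(1)$.
\end{prop}

\subsection{Weak convergence and the limit law}
Sort the sample by $Z$, breaking ties by index. Label it with consecutive integers so that the labels $k\le0$ go to the observations with $Z\le\zeta_n$. Write $(Y_{(k)},Z_{(k)})$ for the observation with label $k$, $e_{n,k}$ for its error, and $T_{n,k}:=m(Z_{(k)}-\zeta_n)$. For unused labels set $T_{n,k}=e_{n,k}=0$. The next lemma, proved in Section \ref{pf-local}, concerns the product topology, and so it is a statement about finitely many coordinates at a time.

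\begin{lemma}\label{local}
Under (C1), (C2) and (C4),
\[ \Xi_n:=\Big(\frac{S_L}{\sqrt m},\frac{S_R}{\sqrt m},(T_{n,k},e_{n,k})_{k\in\mathbb{Z}}\Big)\wto\Xi:=\big(\mathbf{Z}_1,\mathbf{Z}_2,(T_k,u_k)_{k\in\mathbb{Z}}\big). \]
\end{lemma}

Let $k_n$ be the label of the last observation with $Z\le\zeta_n^*$; that is, $k_n=\pm N(\zeta_n^*)$ according to the sign of $\zeta_n^*-\zeta_n$. The following result is proved in Section \ref{pf-main}.

\begin{thm}\label{main}
Under (C1)--(C4), $h_n^*\wto\phi$. Moreover, $(\Xi_n,k_n)\wto(\Xi,\kappa)$.
\end{thm}

\subsection{Checking the conditions}
In our applications (C3) and (C4) come from a single estimate. Let $\Psi$ be the countable class consisting of the functions $1$, $x$, $x^2$ and $1\wedge(qx+q')^+$ with $q,q'$ rational. Its bounded members determine weak convergence of finite measures on $\mathbb{R}$, and each $\psi\in\Psi$ satisfies
\begin{equation}\label{lip}
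|\psi(x)-\psi(y)|\le C_\psi|x-y|(1+|x|+|y|).
\end{equation}

\begin{lemma}\label{check}
Conditions (C3) and (C4) hold if $\zeta_n\to\zeta_0$ and, for all $\psi\in\Psi$ and rational $t>0$,
\begin{equation}\label{ratio}
\sup_{z\in[a,b],\ |z-\zeta_n|\ge t/m}\frac{\big|\Q(\psi(e)\ind{I(z)})-G(\psi)F(I(z))\big|}{|z-\zeta_n|}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
For (C3), take $\psi=1,x,x^2$ and use (\ref{linear}). For (C4), take the bounded $\psi$ and use $mF(I(\zeta_n+t/m))\to\lambda|t|$.
\end{proof}

For $\Q=\mathbb{P}$ and $\theta_n=\theta_0$, the supremum in (\ref{ratio}) is zero, and (C1) and (C2) are clear.

\begin{cor}\label{lse}
$\big(\sqrt n(\hat\alpha_n-\alpha_0),\sqrt n(\hat\beta_n-\beta_0),n(\hat\zeta_n-\zeta_0)\big)\wto\phi$.
\end{cor}

For the bootstrap we also need some almost sure facts. They too follow from Lemma \ref{basic}; see Section \ref{pf-resid}.

\begin{lemma}\label{resid}
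Almost surely, $\hat\theta_n\to\theta_0$, $\Pn((\hat\epsilon-\epsilon)^2)\to0$, $G_n(\psi)\to G(\psi)$ for all $\psi\in\Psi$, and $x^2$ is uniformly integrable with respect to $(G_n)$.
\end{lemma}

\section{Inconsistency of Schemes 1 and 2}\label{incons}
Both schemes confine $\zeta_n^*$ to the observed design, whose gaps remain visible at scale $1/n$. As in SS, a \emph{weak limit in probability} is a nonrandom law to which the conditional laws converge in probability. Their localized bootstrap criterion is
\[ \hat E_n(h):=\sum_{i=1}^n\Big[\big(Y_i^*-g_{\hat\theta_n}(Z_i^*)\big)^2-\big(Y_i^*-g_{\vartheta}(Z_i^*)\big)^2\Big],\qquad \vartheta=\hat\theta_n+\Big(\frac{h_1}{\sqrt n},\frac{h_2}{\sqrt n},\frac{h_3}{n}\Big). \]
The next result, proved in Section \ref{pf-fail}, is not used in the sequel.

\begin{prop}\label{fail}\
\begin{enumerate}[(i)]
\item Under Scheme 1, $n(\zeta_n^*-\hat\zeta_n)$ has no weak limit in probability. Under Scheme 2, its only possible weak limit in probability is the point mass at $0$. Hence neither scheme is consistent.
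\item Under either scheme, $\hat E_n(0,0,1)$ has no weak limit in probability.
\end{enumerate}
\end{prop}

Time changes fix the endpoints of an interval, so evaluation at $(0,0,1)$ is continuous on the Skorohod space over $[-1,1]^3$. By (ii), $\hat E_n$ has no weak limit in probability in that space. The same holds for the approximating process $E_n^*$ of SS, which agrees with $\hat E_n$ at $(0,0,1)$. These are their Lemmas 4.5 and 4.8.

\section{Consistent bootstrap procedures}\label{cons}
We apply Theorem \ref{main} conditionally on the data, with $\theta_n=\hat\theta_n$ and with $\Q$ the law of one bootstrap observation.

\subsection{Scheme 3 (Smoothed bootstrap)}
\begin{thm}\label{smooth}
If (\ref{dens}) holds, then under Scheme 3 the conditional law of (\ref{root}) converges weakly to the law of $\phi$ almost surely.
\end{thm}
\begin{proof}
Fix a data sequence for which (\ref{dens}) and the conclusions of Lemma \ref{resid} hold. Then (C1) holds. By construction, $\Q(\psi(e)\ind{I})=G_n(\psi)\hat F_n(I)$ for every interval $I$. Since $G_n$ has mean zero, Lemma \ref{resid} gives (C2). Choose $\eta>0$ such that $\hat f_n\to f$ uniformly on $U:=[\zeta_0-2\eta,\zeta_0+2\eta]$. Treating $|z-\hat\zeta_n|\le\eta$ and $|z-\hat\zeta_n|>\eta$ separately, we get for large $n$
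\[ \sup_{z\ne\hat\zeta_n}\frac{|\hat F_n(I(z))-F(I(z))|}{|z-\hat\zeta_n|}\le\sup_U|\hat f_n-f|+\frac2\eta\|\hat F_n-F\|_\infty\to0 . \]
Together with $G_n(\psi)\to G(\psi)$ and (\ref{linear}), this gives (\ref{ratio}). Now apply Lemma \ref{check} and Theorem \ref{main}.
\end{proof}

\subsection{Scheme 4 ($m$ out of $n$ bootstrap)}
Here every interval in (\ref{ratio}) contains a number of observations of order at least $n/m\to\infty$, so (\ref{ratio}) is a law of large numbers. The details are in Section \ref{pf-moon}.

\begin{thm}\label{moon}
If $m\to\infty$ and $m/n\to0$, then under Scheme 4 the conditional law of (\ref{root}) converges weakly to the law of $\phi$ in probability.
\end{thm}

\section{Conditions for a general bootstrap scheme}\label{general}
Propositions 3.2 and 3.3 of SS assert that $h_n^*$ is tight and that $h_n^*\wto\phi$ under eight conditions (I)--(VIII), where $\theta_n$ minimizes $\Q((Y-g_\theta(Z))^2)$. Three of our conditions follow from theirs. Indeed, (I) and (IV) give (C1), and (I)--(IV), (VII) and (VIII) give (C2). Condition (VI) gives (C4) by L\'evy's continuity theorem, on letting one half of its two-sided window shrink. Thus Theorem \ref{main} contains both propositions, with (V) replaced by (C3).

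Some replacement is necessary. Condition (V) controls $\Q(e\ind{I(z)})$ only to order $m^{-1/2}$, while (VI) concerns only distances of order $1/m$ from $\zeta_n$. This leaves room for a competing change-point at an intermediate distance, as the example in Section \ref{pf-counter} shows.

\begin{prop}\label{counter}
There is an array that satisfies conditions (I)--(VIII) of SS and for which $h_n^*$ is not tight.
\end{prop}

\noindent\textbf{Remark:} The proof of Theorem \ref{main} uses (C3) only through Proposition \ref{rate}. Under (I)--(VIII), therefore, $h_n^*\wto\phi$ holds if and only if $m(\zeta_n^*-\zeta_n)=\Op(1)$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{basic}}\label{pf-basic}
Write $N=N(\zeta^*)$ and $S=S(\zeta^*)$. For (i) we may assume that $N\ge1$. Let $v_i:=g_{\theta^*}(Z_i)-g_\theta(Z_i)$. Since $\theta^*$ fits at least as well as $\theta$, we have $\|e-v\|^2\le\|e\|^2$ in $\mathbb{R}^m$, that is, $\|v\|^2\le2\langle e,v\rangle$.

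The points $\zeta$ and $\zeta^*$ cut the sample into three cells, on each of which $v$ is constant. Let $n_j$ be their sizes and $s_j$ their error sums. By Cauchy--Schwarz, $\langle e,v\rangle\le\|v\|(\sum_js_j^2/n_j)^{1/2}$. The middle cell has size $N$ and sum $S$. The outer cells have size at least $cm\ge cN$, and their sums are either $S_L,\ S_R-S$ or $S_L-S,\ S_R$. As $c\le1$,
\[ \|v\|^2\le4\sum_j\frac{s_j^2}{n_j}\le\frac{12}{c}\Big(\frac{S_L^2+S_R^2}{m}+\frac{S^2}{N}\Big). \]
On the two cells that meet at $\zeta$, the values of $v$ differ by $|\beta-\alpha|$, so their squares add up to at least $(\beta-\alpha)^2/2$. Both cells have at least $cN$ points, whence $\|v\|^2\ge cN(\beta-\alpha)^2/2$. Therefore
\[ N\le C^2\,\frac{S_L^2+S_R^2}{m}+\frac{C^2S^2}{N}. \]
If $N\le C|S|$, then (i) is trivial. Otherwise the last term is at most $C|S|$, and (i) follows.

For (ii), recall that $\alpha^*$ and $\beta^*$ are averages. Hence the pair $\big(\ell(\alpha^*-\alpha),(m-\ell)(\beta^*-\beta)\big)$ equals $\big(S_L+S+(\beta-\alpha)N,\ S_R-S\big)$ if $\zeta^*\ge\zeta$, and $\big(S_L-S,\ S_R+S-(\beta-\alpha)N\big)$ otherwise. \qed

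\subsection{Proof of Lemma \ref{max}}\label{pf-max}
Fix $w\in A$ and let $z$ range between $\zeta$ and $w$. Let $\tau_i$ be independent random signs, independent of the sample. Given the sample, the sums $\sum_i\tau_i\xi_i\ind{Z_i\in I(\zeta,z)}$ are partial sums of independent centered variables, taken in order of distance from $\zeta$. Symmetrization and Doob's $L^2$ inequality each cost a factor $4$:
\[ \E\sup_zD(z)^2\le\frac4{m^2}\,\E\sup_z\Big(\sum_i\tau_i\xi_i\ind{Z_i\in I(\zeta,z)}\Big)^2\le\frac{16}{m}\,\E(\xi^2\ind{I(\zeta,w)})\le\frac{16L|w-\zeta|}{m}. \]
On either side of $\zeta$, the block $\{z\in A:2^jr\le|z-\zeta|\le2^{j+1}r\}$ therefore contributes at most $32L2^{-j}/(mr)$ to the expectation in the lemma. Sum over $j\ge0$ and over the two sides. \qed

\subsection{Proof of Proposition \ref{rate}}\label{pf-rate}
It suffices to show that $\Prob(|\zeta_n^*-\zeta_n|\ge r_n)\to0$ whenever $mr_n\to\infty$. Fix $0<c<F(a)\wedge(1-F(b))$. By (C1) and Chebyshev's inequality, Lemma \ref{basic} applies with probability tending to one, and its constant $C$ stays bounded. By (C2), $\E(S_L^2+S_R^2)=O(m)$. Hence
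\[ N(\zeta_n^*)-C|S(\zeta_n^*)|\le\Op(1). \]
On the other hand, (C3) and Lemma \ref{max}, with $\xi=1$ and with $\xi=e$, give
\[ N(z)-C|S(z)|\ge(\rho-\op(1))\,m|z-\zeta_n| \]
uniformly over $z\in[a,b]$ with $|z-\zeta_n|\ge r_n$. Since $mr_n\to\infty$, the probability that $\zeta_n^*$ is such a point tends to zero. \qed

\subsection{Proof of Lemma \ref{local}}\label{pf-local}
Fix $K>0$ and call an observation \emph{near} if $Z\in B_n:=(\zeta_n-K/m,\zeta_n+K/m]$. By (C4), $m\Q(\ind{B_n})\to2\lambda K$, so the binomial number of near observations is asymptotically Poisson$(2\lambda K)$. Condition on this number being a fixed $j$, and on which observations are near. The near pairs $(m(Z_i-\zeta_n),e_i)$ are then i.i.d., and by (C4) their law converges to $\mathrm{Unif}(-K,K)\otimes G$.

The other $m-j$ observations are independent of the near ones and are i.i.d.\ from $\Q(\,\cdot\mid Z\notin B_n)$. This law still satisfies (C1) and (C2), because uniform integrability gives $\Q(e^2\ind{B_n})\to0$, and then
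\[ \sqrt m\,\Q(|e|\ind{B_n})\le\big(m\Q(\ind{B_n})\,\Q(e^2\ind{B_n})\big)^{1/2}\to0 . \]
The variables $e\ind{Z\le\zeta_n}$ and $e\ind{Z>\zeta_n}$ have product zero. By the Lindeberg--Feller theorem, the contribution of these $m-j$ observations to $(S_L,S_R)/\sqrt m$ converges in law to $(\mathbf{Z}_1,\mathbf{Z}_2)$. The $j$ near observations contribute $\op(1)$.

Now average over $j$. A Poisson$(2\lambda K)$ number of independent draws from $\mathrm{Unif}(-K,K)\otimes G$ has the law of $\{(T_k,u_k):|T_k|<K\}$. Labelling $j$ points is a continuous operation wherever their locations are distinct and nonzero. So the labelled near pairs converge to these $(T_k,u_k)$, jointly with the two sums and independently of $(\mathbf{Z}_1,\mathbf{Z}_2)$. Finally, any finitely many $T_k$ lie in $(-K,K)$ with probability tending to one as $K\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}}\label{pf-main}
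For each $K$, the number of observations within $K/m$ of $\zeta_n$ is $\Op(1)$ by (C4). So Proposition \ref{rate} gives $|k_n|=N(\zeta_n^*)=\Op(1)$, and Lemma \ref{local} then gives $S(\zeta_n^*)=\Op(1)$. By (C1), $\ell/m\to p$ in probability, and Lemma \ref{basic}(ii) yields the first two coordinates of
\begin{equation}\label{expand}
h_n^*=\Big(\frac{S_L}{p\sqrt m},\ \frac{S_R}{(1-p)\sqrt m},\ T_{n,k_n}\Big)+\op(1).
\end{equation}
The third holds because, with probability tending to one, $\zeta_n^*$ exceeds $a$ and is therefore a design point.

It remains to identify the limit of $k_n$. Fit the level $\alpha_n^*$ to the observations with labels up to $k$ and the level $\beta_n^*$ to the rest. Let $W_{n,k}$ be the resulting decrease in the sum of squares, relative to $k=0$. By (\ref{expand}), $(\alpha_n^*,\beta_n^*)\to(\alpha_0,\beta_0)$ in probability, so for fixed $k$
\begin{equation}\label{incr}
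W_{n,k}-W_{n,k-1}=(Y_{(k)}-\beta_n^*)^2-(Y_{(k)}-\alpha_n^*)^2=-2de_{n,k}\mp d^2+\op(1),
\end{equation}
with the upper sign for $k\ge1$. In view of (\ref{walk}), $(W_{n,k})_k\wto(W_k)_k$ jointly with $\Xi_n\wto\Xi$. For fixed $k$, with probability tending to one, $a\le Z_{(k)}<Z_{(k+1)}\le b$. On that event $(\alpha_n^*,\beta_n^*,Z_{(k)})$ competes with $\theta_n^*$, and so $W_{n,k}\le W_{n,k_n}$.

Let $(\Xi,\kappa')$ be any subsequential limit of the tight sequence $(\Xi_n,k_n)$. By the portmanteau theorem, along that subsequence and for all $j,k\in\mathbb{Z}$,
\[ \Prob(\kappa'=j,\ W_j<W_k)\le\liminf\Prob(k_n=j,\ W_{n,j}<W_{n,k})=0 . \]
Thus $\kappa'$ maximizes $W$, and $\kappa'=\kappa$ almost surely. Hence $(\Xi_n,k_n)\wto(\Xi,\kappa)$, and (\ref{expand}) gives $h_n^*\wto\phi$. \qed

\subsection{Proof of Lemma \ref{resid}}\label{pf-resid}
All statements in this proof hold almost surely. The monotone functions $z\mapsto\Pn(\epsilon^\pm\ind{Z\le z})$ converge uniformly to $\E(\epsilon^\pm)F(z)$, by the Glivenko--Cantelli argument. Hence $\sum_{Z_i\in I}\epsilon_i=o(n)$ uniformly over intervals $I$. Apply Lemma \ref{basic} to the data with $\theta=\theta_0$, as we may for large $n$, and put $J_n:=I(\zeta_0,\hat\zeta_n)$. Part (i) gives $\Pn(\ind{J_n})\to0$. So $F(J_n)\to0$, and $\hat\zeta_n\to\zeta_0$ by (\ref{linear}). Part (ii) gives $\Delta_n:=|\hat\alpha_n-\alpha_0|+|\hat\beta_n-\beta_0|\to0$. Since
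\begin{equation}\label{diff}
|\hat\epsilon_i-\epsilon_i|\le\Delta_n+|d|\ind{Z_i\in J_n},
\end{equation}
we get $\Pn((\hat\epsilon-\epsilon)^2)\to0$. Now (\ref{lip}), Cauchy--Schwarz and the strong law give $G_n(\psi)\to G(\psi)$ for $\psi\in\Psi$. Thus $G_n\to G$ weakly and the second moments converge, which implies the uniform integrability. \qed

\subsection{Proof of Proposition \ref{fail}}\label{pf-fail}
Apply Theorem \ref{main} to the original sample. The scaled gaps around $\hat\zeta_n$,
\[ \gamma_{n,j}:=T_{n,k_n+j}-T_{n,k_n+j-1},\qquad j=0,1,2, \]
converge in law to the corresponding gaps around $T_\kappa$. As $\kappa$ is independent of $(T_k)$, the limit law charges every nonempty open subset of $(0,\infty)^3$. By (\ref{incr}), we have jointly $w_n:=W_{n,k_n+1}-W_{n,k_n}\wto W_{\kappa+1}-W_\kappa\ne0$. Each event used below therefore has probability bounded away from zero for large $n$. A weak limit in probability must then also be the limit of the conditional laws along some sequence of outcomes chosen from those events. For any fixed $K$ we may assume that $\hat\zeta_n>a+K/n$, so that $\hat\zeta_n$ is a design point.

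(i) Suppose that $\mu$ is a weak limit in probability. On $\{\gamma_{n,0}>K,\ \gamma_{n,1}>K\}$, either $\zeta_n^*=\hat\zeta_n$ or $n|\zeta_n^*-\hat\zeta_n|>K$. So $\mu\{0<|x|<K\}=0$ for every $K$, and $\mu$ is the point mass at $0$, whereas $T_\kappa\ne0$. Under Scheme 1, the observation at $\hat\zeta_n$ is omitted with conditional probability $(1-1/n)^n\ge1/4$, and then $\zeta_n^*\ne\hat\zeta_n$. This forces $\mu\{|x|\ge K\}\ge1/4$, a contradiction.

(ii) The variable $\hat E_n(0,0,1)$ is the sum of $(Y_i^*-\hat\beta_n)^2-(Y_i^*-\hat\alpha_n)^2$ over those $i$ with $Z_i^*\in(\hat\zeta_n,\hat\zeta_n+1/n]$. On $\{\gamma_{n,1}>1\}$ the sum is empty, so the only possible limit is the point mass at $0$. Now take $\eta>0$ small and consider $\{\gamma_{n,1}<1<\gamma_{n,2},\ |w_n|>\eta\}$, on which the window contains exactly one design point. Under Scheme 1, the sum is $w_n$ times a Binomial$(n,1/n)$ variable. Under Scheme 2, it is $-2(\hat\beta_n-\hat\alpha_n)\epsilon^*-(\hat\beta_n-\hat\alpha_n)^2$ with $\epsilon^*\sim G_n$, which has a continuous limit law by Lemma \ref{resid}. In neither case does it tend to $0$ in law. \qed

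\subsection{Proof of Theorem \ref{moon}}\label{pf-moon}
Here $\Q=\Pn$ and $e=\hat\epsilon$. Conditions (C1) and (C2) hold almost surely, by Lemma \ref{resid}, (\ref{normal}) and the uniform convergence of $\Pn(\ind{Z\le z})$ and $\Pn(\epsilon^2\ind{Z\le z})$ to $F(z)$ and $\sigma^2F(z)$. We show that (\ref{ratio}) holds in probability. As there are countably many pairs $(\psi,t)$, every subsequence then has a further subsequence along which Lemma \ref{check} and Theorem \ref{main} apply almost surely, and the theorem follows.

Fix $t>0$ and let $z\in[a,b]$ with $|z-\zeta_0|\ge t/(2m)$. Since $n/m\to\infty$, Lemma \ref{max} with $\xi=1$ and sample size $n$ gives the case $\chi=1$ of
\begin{equation}\label{lln}
\Pn(\chi(\epsilon)\ind{I(\zeta_0,z)})=G(\chi)F(I(\zeta_0,z))+\op(1)|z-\zeta_0|,\qquad\text{uniformly in }z.
\end{equation}
By (\ref{linear}), the least number of observations in any of these intervals tends to infinity in probability. Given the design, the errors listed outward from $\zeta_0$ on either side are i.i.d.\ from $G$. So, for any $G$-integrable $\chi$, the strong law shows that the average of $\chi(\epsilon_i)$ over $I(\zeta_0,z)$ is $G(\chi)+\op(1)$, uniformly in $z$. This proves (\ref{lln}) for all such $\chi$.

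It remains to replace $(\epsilon,\zeta_0)$ by $(\hat\epsilon,\hat\zeta_n)$. The symmetric difference of $I(\hat\zeta_n,z)$ and $I(\zeta_0,z)$ is $J_n=I(\zeta_0,\hat\zeta_n)$, whose length is $\Op(1/n)$ by Corollary \ref{lse}. Hence $F(J_n)=\Op(1/n)$. Markov's inequality on the intervals $[\zeta_0-K/n,\zeta_0+K/n]$ also gives $\Pn((1+\epsilon^2)\ind{J_n})=\Op(1/n)$. By (\ref{lip}) and (\ref{diff}), uniformly in $z$,
\[ \big|\Pn(\psi(\hat\epsilon)\ind{I(\hat\zeta_n,z)})-\Pn(\psi(\epsilon)\ind{I(\zeta_0,z)})\big|\le\Op(1/n)+\op(1)\,\Pn((1+\epsilon^2)\ind{I(\zeta_0,z)}). \]
For $|z-\hat\zeta_n|\ge t/m$, every $\Op(1/n)$ term is $\op(1)|z-\hat\zeta_n|$; in particular, $|z-\zeta_0|=(1+\op(1))|z-\hat\zeta_n|$. Thus (\ref{lln}), with $\chi=\psi$ and with $\chi=1+x^2$, gives (\ref{ratio}) in probability. \qed

\subsection{Proof of Proposition \ref{counter}}\label{pf-counter}
Let $Z$ be uniform on $[-\frac12,\frac12]$ and $\epsilon$ an independent standard normal variable. Take $[a,b]=[-\frac14,\frac14]$, $\theta_0=(-1,1,0)$ and $m=n$. Put $s_n:=n^{-2/3}$ and $z_n:=2s_n+1/n$. For large $n$, let $\Q$ be the law of $(\mu_n(Z)+\epsilon,Z)$, where
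\[ \mu_n(z):=g_{\theta_0}(z)-2\,\ind{z_n-s_n<z\le z_n}+2\,\ind{z_n<z\le z_n+s_n}. \]

We first check that $\theta_n=\theta_0$. With $\Gamma(\zeta):=\int_0^\zeta\mu_n(z)\,dz$,
\[ \min_{\alpha,\beta}\Q\big((Y-g_\theta(Z))^2\big)=\Q(Y^2)-\frac{(\frac12-\Gamma(\zeta))^2}{\frac14-\zeta^2}. \]
At $\zeta=0$ the fraction equals $1$ and the optimal levels are $-1$ and $1$. The fraction is less than $1$ exactly when $\Gamma-\Gamma^2>\zeta^2$, and this holds for every other $\zeta\in[a,b]$. Indeed, if $|\zeta-z_n|>s_n$, then $\Gamma=|\zeta|\le\frac14$. Otherwise $1/n\le\Gamma\le\zeta\le4s_n$, so $\Gamma-\Gamma^2\ge1/(2n)>16s_n^2$ for large $n$. Thus $\theta_n=\theta_0$, which gives (IV).

The law $\Q$ is obtained from $\mathbb{P}$ by a bounded shift of $Y$ on an event of probability $2s_n\to0$. This gives the uniform convergence of moments in (I)--(III) and the third moment bound (VIII). Condition (V) asks for a linear lower bound on $\Q(\ind{I(z)})$ and, for each fixed $\delta$ and all large $n$, for bounds $L\delta/\sqrt n$ and $L/\sqrt n$ on integrals of $e$ over certain intervals. It holds because $Z$ is uniform and $|\Q(e\ind{I})|\le2s_n=o(n^{-1/2})$ for every interval $I$. Condition (VI) holds because $\Q$ eventually agrees with $\mathbb{P}$ on $\{|Z|\le K/n\}$, for each $K$. Condition (VII) holds because $\Q(e\ind{Z\le0})=\Q(e\ind{Z>0})=0$.

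Suppose that $h_n^*$ is tight. Then, with probability tending to one, $\alpha_n^*<\beta_n^*$ and $\zeta_n^*<z_n$, and comparing $\theta_n^*$ with $(\alpha_n^*,\beta_n^*,z_n)$ gives
\[ 0\le\sum_{\zeta_n^*<Z_i\le z_n}\Big(Y_i-\frac{\alpha_n^*+\beta_n^*}{2}\Big)=\sum_{0<Z_i\le z_n}Y_i+\Op(1). \]
The equality uses $n\zeta_n^*=\Op(1)$, $\alpha_n^*+\beta_n^*=\Op(n^{-1/2})$ and $nz_n=O(n^{1/3})$. The last sum has mean $n\Gamma(z_n)=1$ and variance asymptotic to $2nz_n\to\infty$. The third absolute moments of its terms add up to $O(nz_n)$, so it is asymptotically normal by Lyapunov's theorem. The displayed inequality therefore has probability tending to $1/2$, a contradiction. \qed

\end{document}
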